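\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Drifted Brownian motion with jump boundary]{The spectral gap of drifted Brownian motion with an arbitrary jump distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian motion with constant drift in a finite interval, restarted from a distribution $\nu$ whenever it hits the boundary. For every drift we find the optimal lower bound on the spectral gap that is valid for all $\nu$. For every $\nu$ we find the asymptotics of the gap for large drift, and we characterise the $\nu$ for which the gap is eventually constant. For a jump to an arbitrary point we identify the gap for all drifts. As corollaries we obtain the exact ranges of drifts in which two questions of Ben-Ari and Pinsky have affirmative answers.
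\end{abstract}
\maketitle

\section{Introduction}

A diffusion with jump boundary moves in a domain until it reaches the boundary. It is then put back at a random point with law $\nu$ and continues from there by the same rule (see \cite{GK}, \cite{BaP1}, \cite{BaP2}). The process approaches equilibrium exponentially fast. The rate, called the spectral gap, is determined by an eigenvalue problem with a non-local boundary condition. This problem is not self-adjoint, and its eigenvalues need not be real.

For Brownian motion without drift in an interval, the gap is the second Dirichlet eigenvalue, whatever $\nu$ is (\cite{LLR} together with \cite{BaP1}; see also \cite{KW1}). Kolb and W\"ubker \cite{KW2} added a constant drift and let the process jump to the midpoint. They proved that the gap does not depend on the drift once the drift is large, and thereby answered two questions from \cite{BaP1} in the negative. Ben-Ari \cite{BA} found the gap for all drifts and confirmed the threshold conjectured in \cite{KW2}. Yan and Shi \cite{YS} computed the whole spectrum with multiplicities, in response to a problem from \cite{KK}. These formulas all concern the midpoint. Beyond it, \cite{BaP1} treats the quasi-stationary and the reversible distribution, and \cite{YS}, \cite{Y} contain general results on multiplicities and on the dependence of eigenvalues on the data. To our knowledge the following two questions have remained open.

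\textit{Firstly}, how small can the gap be for a given drift? In other words, what replaces the theorem of \cite{LLR} when a drift is present?

\textit{Secondly}, how does the gap behave for large drift when $\nu$ is arbitrary, and is the midpoint the only case in which it becomes constant?

We answer both questions without any assumption on $\nu$. The main point in the first answer is that no non-real eigenvalue has real part below the gap of the driftless process. The second answer is arithmetic: the gap becomes constant exactly when $\nu$ is carried by the points that divide the interval into some number of equal parts. We also identify the gap for every deterministic jump and every drift.

In contrast to \cite{KW2} and \cite{BA}, we use no couplings. A complex solution of the eigenvalue equation is viewed as a curve in the plane, and we show that this curve stays on one side of its initial tangent. This excludes all jump distributions at once. The picture behind our large drift result, a motion around a circle, is due to \cite{KW2}.

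\section{Notation and Results}

Let $L^{\sigma,\mu}=\frac{\sigma^2}{2}\frac{d^2}{dx^2}+\mu\frac{d}{dx}$ on $(a,b)$, with $\mu\neq0$, and let $\nu$ be a probability measure on $(a,b)$. An affine change of variable, orientation reversing if $\mu<0$, leads to the interval $(0,1)$, to $\sigma=1$, and to the drift $|\mu|(b-a)/\sigma^2$. The eigenvalues of the original problem are those of the new one multiplied by $\sigma^2/(b-a)^2$. We therefore assume that
\[
(a,b)=(0,1),\qquad \sigma=1,\qquad \mu>0 .
\]
A number $\lambda\in\mathbb C$ is an \emph{eigenvalue} if there is a function $u\not\equiv0$ with
\begin{equation}\label{e:ev}
\tfrac12u''+\mu u'+\lambda u=0,\qquad u(0)=u(1)=\int u\,d\nu .
\end{equation}
The spectral gap is
\[
\gamma_1(\mu,\nu)=\min\{\Re\lambda\mid \lambda\neq0\text{ is an eigenvalue}\}.
\]
By \cite[Theorem 1]{BaP2} it is positive, and it equals the exponential rate of convergence to the invariant distribution in total variation, uniformly in the starting point. The lowest Dirichlet eigenvalue is $\lambda_0=(\mu^2+\pi^2)/2$. Without drift the gap is $2\pi^2$, and the result of \cite{KW2} and \cite{BA} reads
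\begin{equation}\label{e:known}
\gamma_1(\mu,\delta_{1/2})=\min\{2\pi^2+\mu^2/2,\ 8\pi^2\}.
\end{equation}

Let $k_*$ be the smallest positive solution of
\[
\cos k-\mu\,\frac{\sin k}{k}=e^{-\mu},
\]
and put $\lambda_*(\mu)=(\mu^2+k_*^2)/2$. We shall see that $\pi<k_*<2\pi$. Our main theorem is the optimal lower bound.

\begin{theorem}\label{t:bound}
Let $\mu>0$. For every $\nu$, all non-real eigenvalues satisfy $\Re\lambda>2\pi^2$, and all real eigenvalues other than $0$ satisfy $\lambda>\lambda_*(\mu)$. Moreover,
\[
\inf_\nu\gamma_1(\mu,\nu)=\min\{2\pi^2,\lambda_*(\mu)\},
\]
and the infimum is not attained. In particular it equals $2\pi^2$ for all $\mu\ge\sqrt3\,\pi$.
\end{theorem}

A moderate drift can slow down convergence. For $\mu=2$, for example, $k_*<3\pi/2$ and hence $\lambda_*<2\pi^2$.

We turn to large drifts. The \emph{span} $h$ of $\nu$ is the largest $h>0$ such that $1-x\in h\mathbb Z$ for $\nu$-almost all $x$. We put $h=0$ if there is no such number. Define
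\[
\hat\nu(z)=\int e^{z(1-x)}\,\nu(dx),\qquad
H_\mu(z)=\int\bigl(e^{z(1-x)}-1\bigr)\bigl(1-e^{-2\mu x}\bigr)\,\nu(dx),
\]
\[
\alpha=\inf\{\Re z\mid z\ne0,\ \hat\nu(z)=1\},\qquad
\Gamma(\mu)=\inf\{\mu\Re z+\tfrac12(\Im z)^2\mid z\neq0,\ H_\mu(z)=0\}.
\]

\begin{theorem}\label{t:large}
For every $\nu$ the following holds as $\mu\to\infty$.
\begin{enumerate}
\item[(i)] $\gamma_1(\mu,\nu)\to2\pi^2/h^2$, where the limit is $\infty$ if $h=0$.
\item[(ii)] $\gamma_1(\mu,\nu)$ is constant for all large $\mu$ if and only if $h=1/N$ for an integer $N\geq 2$. The constant is then $2\pi^2N^2$. For any $h>0$, with $\eta=2\pi/h$, $x_1=\min\operatorname{supp}\nu$ and some $c>0$,
\begin{equation}\label{e:expansion}
\gamma_1(\mu,\nu)=\frac{2\pi^2}{h^2}+\frac{\nu(\{x_1\})}{\hat\nu'(0)}\,e^{-2\mu x_1}
\Bigl(\Re\bigl[(\mu-i\eta)(e^{2i\eta}-e^{i\eta})\bigr]+O(e^{-c\mu})\Bigr).
\end{equation}
\item[(iii)] $\gamma_1(\mu,\nu)/\mu\to\alpha<\infty$ and $\gamma_1(\mu,\nu)/\Gamma(\mu)\to1$.
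\end{enumerate}
\end{theorem}

The main theorem of \cite{KW2} is the case $N=2$ of (ii). For deterministic jumps we can treat all drifts. Let $0<p<1$ and $q=1-p$, put
\[
F(k)=\sin k-e^{\mu q}\sin kp-e^{-\mu p}\sin kq ,
\]
and let $k_1=k_1(\mu)$ be the smallest positive zero of $F$.

\begin{theorem}\label{t:point}
Let $\mu>0$ and $\nu=\delta_p$.
\begin{enumerate}
\item[(i)] $F$ has at most one zero $k_c$ with $\Im k_c>0$ and $|q\Re k_c-2\pi|<\pi/2$, and
\[
\gamma_1(\mu,\delta_p)=\tfrac12\min\{\mu^2+k_1^2,\ \mu^2+\Re (k_c^2)\}.
\]
The second entry is omitted if there is no such zero.
\item[(ii)] If $q=1/N$ with an integer $N\ge2$, then
\[
\gamma_1(\mu,\delta_p)=\min\{\tfrac12(\mu^2+k_1^2),\ 2\pi^2N^2\}.
\]
The two entries agree for exactly one drift $\mu_N>0$. The gap equals $2\pi^2N^2$ if and only if $\mu\ge\mu_N$, and $2\pi\sqrt{N^2-1}\le\mu_N<\pi\sqrt{4N^2-1}$.
\end{enumerate}
\end{theorem}

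For $N=2$ one has $k_1=2\pi$, which gives \eqref{e:known}. For $N=3$ one has $k_1=3\arccos(-\frac12e^{-\mu/3})$.

Questions 1 and 2 of \cite{BaP1} ask whether the non-zero eigenvalue of smallest real part is always real, and whether the gap always exceeds $\lambda_0$. The counterexamples in \cite{KW2} need a large drift. Theorem \ref{t:bound} and its proof give the exact ranges.

\begin{corollary}\label{c:A}
The inequality $\gamma_1(\mu,\nu)>\lambda_0$ holds for all $\nu$ if and only if $\mu\le\sqrt3\,\pi$.
\end{corollary}

\begin{corollary}\label{c:B}
For every $\mu>0$ there is a distribution $\nu$ with two atoms such that no eigenvalue with real part $\gamma_1(\mu,\nu)$ is real.
\end{corollary}

We do not determine $\sup_\nu\gamma_1(\mu,\nu)$, nor the exact threshold in Theorem \ref{t:large}(ii) when $\nu$ has several atoms.

\section{Proof of Theorem \ref{t:bound}}

We begin with the characteristic function, a version of the determinant used in \cite{YS}. Throughout, $\kappa^2=\mu^2-2\lambda$. In the variable $y=1-x$ the differential equation in \eqref{e:ev} becomes $U''-2\mu U'+2\lambda U=0$. Put
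\[
S(y)=e^{\mu y}\,\frac{\sinh\kappa y}{\kappa},\qquad \Sigma(y)=\int_0^yS(s)\,ds .
\]
Both functions are entire in $\lambda$. The first solves the equation, and the second satisfies $\Sigma''-2\mu\Sigma'+2\lambda\Sigma=1$. Hence their linear combinations are exactly the functions $w$ with $w(0)=0$ for which $w''-2\mu w'+2\lambda w$ is constant. For $\lambda\ne0$ these are the functions $U-U(0)$, where $U$ is a solution. Thus $\lambda\neq0$ is an eigenvalue if and only if
\begin{equation}\label{e:Delta}
\Delta(\lambda):=\int W(1-x)\,\nu(dx)=0,\qquad\text{where}\quad W(y)=\Sigma(1)S(y)-S(1)\Sigma(y).
\end{equation}

If $\Re\kappa>0$, the only solution of the differential equation in \eqref{e:ev} with boundary values $1$ is
\begin{equation}\label{e:u}
u(x)=\frac{e^{\mu(1-x)}\sinh\kappa x+e^{-\mu x}\sinh\kappa(1-x)}{\sinh\kappa},
\end{equation}
and $\lambda$ is an eigenvalue if and only if $\int u\,d\nu=1$. If $|\lambda|\to\infty$ in a half-plane $\Re\lambda\le K$, then $\Re\kappa\to\infty$, so $u\to0$ boundedly on $(0,1)$. Such a half-plane therefore contains only finitely many eigenvalues, and the minimum defining $\gamma_1$ is attained.

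The function $P=\Sigma S'-S^2$ vanishes at $0$, and the equations for $S$ and $\Sigma$ give
\begin{equation}\label{e:P}
P'=2\mu P-S,\qquad\text{hence}\qquad P(y)=-e^{2\mu y}\int_0^ye^{-\mu s}\,\frac{\sinh\kappa s}{\kappa}\,ds .
\end{equation}
Finally, for $\kappa=ik$,
\[
\Sigma(1)=\int_0^1e^{\mu s}\,\frac{\sin ks}{k}\,ds=\frac{1-e^{\mu}(\cos k-\mu k^{-1}\sin k)}{\mu^2+k^2}.
\]
This is positive for $0<k\le\pi$ and negative for $k=2\pi$. Also $\Sigma(1)>0$ for real $\kappa$. So $\pi<k_*<2\pi$, and $\lambda_*$ is the smallest real zero of $\lambda\mapsto\Sigma(1)$.

\subsection{Upper Bound on $\inf_\nu\gamma_1(\mu,\nu)$}\label{s:upper}
We have $W(0)=W(1)=0$, $W'(0)=\Sigma(1)$ and $W'(1)=P(1)$. The limits below, as $\varepsilon\to0$, are locally uniform in $\lambda$.

For $\nu=\delta_{1-\varepsilon}$ we get $\Delta/\varepsilon\to\Sigma(1)$. By Hurwitz's theorem there are eigenvalues tending to $\lambda_*$.

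For $\nu=\frac12(\delta_\varepsilon+\delta_{1-\varepsilon})$ we get
\begin{equation}\label{e:periodic}
\frac{2\Delta}{\varepsilon}\to\Sigma(1)-P(1)=2e^\mu\,\frac{\cosh\kappa-\cosh\mu}{\kappa^2-\mu^2}.
\end{equation}
The zeros of the limit are $\lambda=2\pi^2n^2+2\pi in\mu$ with $n\in\mathbb Z\setminus\{0\}$. So there are eigenvalues tending to $2\pi^2+2\pi i\mu$. Together this gives $\inf_\nu\gamma_1\le\min\{2\pi^2,\lambda_*\}$.

\subsection{Lower Bound on $\gamma_1(\mu,\nu)$}
Real eigenvalues are easy to handle.

\begin{lemma}\label{l:real}
If $\lambda\le\lambda_*$ is real, then $W>0$ on $(0,1)$.
\end{lemma}
\begin{proof}
Since $k_*<2\pi$, the function $S$ is positive near $0$ and changes sign at most once in $(0,1)$. As $\Sigma(1)\ge0$, it follows that $\Sigma>0$ on $(0,1)$. If $\lambda=\lambda_*$, then $\Sigma(1)=0>S(1)$ and we are done.

Let $\lambda<\lambda_*$. The integral in \eqref{e:P} is positive for $y>0$. This is clear for real $\kappa$, and for imaginary $\kappa$ it holds because $e^{-\mu s}$ decreases. Hence $(S/\Sigma)'=P/\Sigma^2<0$ on $(0,1]$, and
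\[
W(y)=\Sigma(1)\Sigma(y)\Bigl(\frac{S(y)}{\Sigma(y)}-\frac{S(1)}{\Sigma(1)}\Bigr)>0.\qedhere
\]
\end{proof}

The non-real eigenvalues come in conjugate pairs. For the rest of this subsection we fix
\[
2\lambda=\Lambda+i\Omega,\qquad \Lambda\le4\pi^2,\qquad\Omega>0,
\]
and we also allow $\mu=0$. We shall show that $\Im\bigl(W/\Sigma(1)\bigr)>0$ on $(0,1)$.

\subsubsection{Construction of the Curves}

\begin{lemma}\label{l:herglotz}
For $\mu\ge0$ and $\ell>0$ the numbers $S(\ell)$ and $\Sigma(\ell)$ are non-zero, and
\[
\Im\frac{S'(\ell)}{S(\ell)}<0,\qquad \Im\frac{S(\ell)}{\Sigma(\ell)}<0 .
\]
\end{lemma}
\begin{proof}
The claims about $S$ follow from $\bigl(e^{-2\mu y}\Im(\bar SS')\bigr)'=-\Omega e^{-2\mu y}|S|^2$. With $\omega_j=j\pi/\ell$, Parseval's identity for sine series gives
\[
\frac{\Sigma(\ell)}{S(\ell)}=\int_0^\ell e^{-\mu t}\,\frac{\sinh\kappa(\ell-t)}{\sinh\kappa\ell}\,dt
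=\frac2\ell\sum_{j\ge1}\frac{\omega_j^2\,\bigl(1-(-1)^je^{-\mu\ell}\bigr)}{(\omega_j^2+\mu^2)(\omega_j^2+\kappa^2)} .
\]
The imaginary part of the sum is positive because $\Im\kappa^2=-\Omega$.
\end{proof}

Define the following smooth functions of $\ell\in(0,1]$:
\[
B=\frac S\Sigma,\qquad A=\frac P\Sigma=S'-BS,\qquad \vartheta=-\Im B>0,\qquad r=\frac{\Im A}{\vartheta},\qquad \beta=B-\frac r\Sigma .
\]
Note that $\vartheta$ is the derivative of $\arg(1/\Sigma)$. We use two families of curves,
\[
R_\ell(y)=S(y)-B(\ell)\Sigma(y),\qquad Q_\ell(y)=S(y)-\beta(\ell)\Sigma(y).
\]
Both start at $0$ with velocity $1$.

The curve $R_\ell$ returns to $0$ at time $\ell$, and
\[
R_\ell'(\ell)=A(\ell),\qquad \Im R_\ell''(0)=\vartheta(\ell),\qquad W=\Sigma(1)R_1 .
\]

The curve $Q_\ell$ touches the real axis at time $\ell$. Indeed,
\[
Q_\ell(\ell)=r(\ell)\qquad\text{and}\qquad Q_\ell'(\ell)=A(\ell)+r(\ell)B(\ell)=:v(\ell)
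\]
are real. Since $B(\ell)$ is not real, $Q_\ell$ is the only curve of the form $S-\mathrm{const}\cdot\Sigma$ whose position and velocity at time $\ell$ are both real. We put $c(\ell)=\Im Q_\ell''(\ell)$.

The assumption $\Lambda\le4\pi^2$ enters only through the next lemma.

\begin{lemma}\label{l:wirtinger}
Let $\mu\ge0$ and $0<\ell\le1$. Then $c(\ell)>0$ and $\Im A(\ell)\le0$. If $\mu>0$, then $\Im A(\ell)<0$, unless $\ell=1$ and $\Im R_1$ is a positive multiple of $1-\cos2\pi y$.
\end{lemma}
\begin{proof}
Write $Q_\ell=\phi+if$ and $T=\frac{d^2}{dy^2}-2\mu\frac d{dy}+\Lambda$. Both $f$ and $f'$ vanish at $0$ and at $\ell$. From $(T+i\Omega)Q_\ell=-\beta(\ell)$ we see that $T\phi-\Omega f$ is constant and that
\[
Tf+\Omega\phi=c_0:=f''(0).
\]
Since $\phi'(0)=1$, this shows that $f\not\equiv0$. At $y=\ell$ it gives
\begin{equation}\label{e:r}
\Omega\,r(\ell)=c_0-c(\ell).
\end{equation}
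Eliminating $\phi$, we find that
\[
T^2f+\Omega^2f=f''''-4\mu f'''+(4\mu^2+2\Lambda)f''-4\mu\Lambda f'+(\Lambda^2+\Omega^2)f
\]
is constant. Multiply by $f'$ and integrate over $[0,\ell]$. The result is
\begin{equation}\label{e:energy}
c(\ell)^2-c_0^2=8\mu\int_0^\ell\bigl(f''^2-\Lambda f'^2\bigr)\,dy .
\end{equation}
The function $f'$ has mean zero and vanishes at both ends. By Wirtinger's inequality, $\int f''^2\ge(2\pi/\ell)^2\int f'^2$. Thus the integral in \eqref{e:energy} is positive, unless $\ell=1$ and $f$ is a multiple of $1-\cos2\pi y$. In this exceptional case $c(1)=c_0$. Then $r(1)=0$ and $Q_1=R_1$, so $c(1)=c_0=\vartheta(1)>0$.

For $\mu=0$, \eqref{e:P} gives $A\equiv-1$. Hence $r=0$, $Q_\ell=R_\ell$ and $c(\ell)=c_0=\vartheta(\ell)>0$. For $\mu>0$ we have just seen that $c(\ell)\neq0$. Since $c(\ell)$ is continuous in $\mu\ge0$, it is always positive. For $\mu>0$, outside the exceptional case, \eqref{e:energy} now gives $c(\ell)>|c_0|$. So $r(\ell)<0$ by \eqref{e:r}, that is, $\Im A(\ell)<0$.
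\end{proof}

\subsubsection{Analysis of the Curves}

\begin{lemma}\label{l:touch}
Let $\mu>0$. If $\Im R_1\ge0$ on $[0,1]$, then $\Im R_1>0$ on $(0,1)$.
\end{lemma}
\begin{proof}
Write $R=R_1$, and suppose that $\Im R(y_0)=0$ for some $y_0\in(0,1)$. Then we are not in the exceptional case of Lemma \ref{l:wirtinger}, so $\Im A<0$ and $r<0$ on $(0,1]$. Since $y_0$ is a minimum of $\Im R$, the velocity $R'(y_0)$ is real. Hence $R=Q_{y_0}$, that is,
\begin{equation}\label{e:touch}
\beta(y_0)=B(1).
\end{equation}
We distinguish two cases according to the sign of $R'(y_0)=v(y_0)$.

\smallskip
\emph{First case: $v(y_0)\ge0$.} Consider $\chi=A/B=P/S$. By the definition of $v$ and by \eqref{e:P},
\[
\chi=\frac vB-r,\qquad \chi'=\Bigl(2\mu-\frac{S'}S\Bigr)\chi-1,\qquad A'=(2\mu-B)A-B .
\]
The first identity shows that $\Im\chi$ has the sign of $v$. Wherever $\Im\chi=0$ we have $\chi=-r>0$, and therefore $\Im\chi'>0$ by Lemma \ref{l:herglotz}. Consequently $\Im\chi\ge0$ on all of $[y_0,1]$. On this interval
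\[
(\arg A)'=\vartheta-\Im\frac1\chi\ge\vartheta .
\]
Since $A$ stays in the open lower half-plane, $\int_{y_0}^1\vartheta\,d\ell<\pi$. Thus the numbers $1/\Sigma(\ell)$ with $y_0\le\ell\le1$ lie in an open half-plane bounded by a line through $0$.

Now differentiate the identities $\Im(S-\beta\Sigma)=0$ and $\Im(S'-\beta S)=0$ with respect to $\ell$. The first shows that $\beta'\Sigma$ is real. The second gives $c=\Im(\beta'S)=-\vartheta\beta'\Sigma$. So $\beta'=-c/(\vartheta\Sigma)$, and \eqref{e:touch} becomes
\[
0=\beta(y_0)-\beta(1)-\frac{r(1)}{\Sigma(1)}
=\int_{y_0}^1\frac{c(\ell)}{\vartheta(\ell)}\,\frac{d\ell}{\Sigma(\ell)}+\frac{|r(1)|}{\Sigma(1)} .
\]
The right-hand side lies in that open half-plane, because $c>0$. This is a contradiction.

\smallskip
\emph{Second case: $v(y_0)<0$.} We first show that all self-intersections of $R$ have the same orientation. Let $R(s)=R(t)$ with $0\le s<t\le1$. The function $R(s+\cdot)-R(s)$ is a non-zero linear combination of $S$ and $\Sigma$, and it vanishes at $t-s$. So it equals $R'(s)R_{t-s}$. In particular $R'(s)\ne0$, and
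\begin{equation}\label{e:cross}
\Im\bigl(\overline{R'(s)}\,R'(t)\bigr)=|R'(s)|^2\,\Im A(t-s)<0 .
\end{equation}
At every time in $[0,1)$ at which $R$ is real, $R'$ is real too. By \eqref{e:cross}, $R$ takes no real value twice on $[0,1)$. Thus $R$ vanishes only at $0$ and $1$, and it takes the value $r_0:=r(y_0)<0$ only at $y_0$.

Consider $\Phi(s,t)=R(t)-R(s)$ on the rectangle $[0,y_0]\times[y_0,1]$. On the boundary it vanishes only at the corners $(y_0,y_0)$ and $(0,1)$. Near these corners, respectively,
\[
\Phi=(t-s)\bigl(v(y_0)+o(1)\bigr),\qquad \Phi=-s-(1-t)A(1)+o(s+1-t).
\]
Cut off both corners by short segments. By \eqref{e:cross}, $\Phi$ has positive Jacobian at each of its zeros in the remaining polygon. Hence the winding number of $\Phi$ about $0$ along the positively oriented boundary is non-negative.

We compute this winding number. Put $\delta=\arg(-A(1))\in(0,\pi)$. On each piece of the boundary, except for the first corner, $\Phi$ stays in the closed upper or the closed lower half-plane. As the cuts shrink, its argument changes as follows.
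\[
\begin{array}{llll}
\text{piece}&\Phi&\text{half-plane}&\arg\Phi\\ \hline
t=y_0,\ s\text{ from }0\text{ to }y_0& r_0-R(s)&\text{lower}&-\pi\to-\pi\\
\text{corner }(y_0,y_0)&&&\text{no change}\\
s=y_0,\ t\text{ from }y_0\text{ to }1& R(t)-r_0&\text{upper}&\pi\to0\\
t=1,\ s\text{ from }y_0\text{ to }0& -R(s)&\text{lower}&0\to-\pi\\
\text{corner }(0,1)&R(t)-R(s)&\text{upper, up to }o(1)&\pi\to\delta\\
s=0,\ t\text{ from }1\text{ to }y_0& R(t)&\text{upper}&\delta\to\pi
\end{array}
\]
The total change is $-2\pi$, which is again a contradiction.
\end{proof}

\begin{proposition}\label{p:halfplane}
For every $\mu\ge0$ we have $\Im R_1>0$ on $(0,1)$.
\end{proposition}
\begin{proof}
Keep $\lambda$ fixed, and let $M$ be the set of $\mu\ge0$ for which the claim holds. For $\mu=0$ we have $B(\ell)=\kappa\coth(\kappa\ell/2)$ and
\[
R_1(y)=\frac{2\sinh(\kappa y/2)\sinh(\kappa(1-y)/2)}{\kappa\sinh(\kappa/2)}=\frac2{B(y)+B(1-y)} .
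\]
So $0\in M$ by Lemma \ref{l:herglotz}.

The function $f=\Im R_1$ depends continuously on $\mu$ in $C^2[0,1]$. By Lemma \ref{l:touch}, $M$ is closed. For every $\mu\geq 0$ we have
\[
f(0)=f'(0)=0<f''(0),\qquad f(1)=0,\qquad f'(1)=\Im A(1)\le0 .
\]
If $f'(1)=0$, then $Q_1=R_1$ and $f''(1)=c(1)>0$. Hence, locally uniformly in $\mu$, there is an $\varepsilon>0$ such that $f>0$ on $(0,\varepsilon]\cup[1-\varepsilon,1)$. It follows that $M$ is also open in $[0,\infty)$, so $M=[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
By Lemma \ref{l:real}, $\Delta(\lambda)>0$ for real $\lambda\le\lambda_*$. By Proposition \ref{p:halfplane}, $\Im(\Delta(\lambda)/\Sigma(1))>0$ when $\Im\lambda>0$ and $\Re\lambda\le2\pi^2$. In view of \eqref{e:Delta} this proves the two strict bounds, and so $\gamma_1>\min\{2\pi^2,\lambda_*\}$. Section \ref{s:upper} gives the value of the infimum. The last claim follows from $\lambda_*>\lambda_0$, since $\lambda_0\ge2\pi^2$ for $\mu\ge\sqrt3\,\pi$.
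\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:A} and \ref{c:B}]
Since $\lambda_*>\lambda_0$, the inequality $\min\{2\pi^2,\lambda_*\}\ge\lambda_0$ is equivalent to $\mu\le\sqrt3\,\pi$. This proves Corollary \ref{c:A}.

The limit in \eqref{e:periodic} has no real zeros. So for $\nu=\frac12(\delta_\varepsilon+\delta_{1-\varepsilon})$ and small $\varepsilon$ there is no eigenvalue in $(0,2\pi^2+1]$, whereas $\gamma_1<2\pi^2+1$. This proves Corollary \ref{c:B}.
\end{proof}

\section{Proof of Theorem \ref{t:large}}

In this section $\nu$ is fixed, and $c$, $C$ denote positive constants that do not depend on $\mu$. We write
\[
\lambda=\mu z-z^2/2,\qquad z=\xi+i\eta,\qquad \kappa=\mu-z,\qquad \rho=\Re\kappa\ge0 .
\]
For $\rho>0$ the function \eqref{e:u} can be written as
\begin{equation}\label{e:uz}
u_z(x)=e^{z(1-x)}+(1-e^z)\,e^{-\mu x}\,\frac{\sinh\kappa(1-x)}{\sinh\kappa},
\end{equation}
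and $\lambda$ is an eigenvalue if and only if $z$ is a zero of $G_\mu(z)=\int u_z\,d\nu-1$. Uniformly on every vertical strip,
\begin{equation}\label{e:G}
G_\mu(z)=\hat\nu(z)-1+(1-e^z)\Bigl(\int e^{-(2\mu-z)x}\,\nu(dx)+O(e^{-2\mu})\Bigr).
\end{equation}
In particular $G_\mu$ and $H_\mu$ converge to $\hat\nu-1$, uniformly on vertical strips. All three functions vanish at $0$.

Neither $\hat\nu-1$ nor $H_\mu$ has zeros with $\Re z<0$. The zeros of $\hat\nu-1$ on the imaginary axis are the points $2\pi in/h$, $n\in\mathbb Z$, or only the point $0$ if $h=0$. They are simple, with derivative $\hat\nu'(0)>0$. By Hurwitz's theorem, $0$ is the only zero of $G_\mu$ and of $H_\mu$ in a fixed neighbourhood of $0$ when $\mu$ is large.

The convergence in \eqref{e:G} can be arbitrarily slow if $\nu$ has mass near $0$. The following estimate makes up for this.

\begin{lemma}\label{l:apriori}
For every $K>0$ there is a constant $C$ such that, for large $\mu$, all eigenvalues with $\Re\lambda\le K\mu$ satisfy
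\[
|\xi|\le C,\qquad -\frac{C\eta^2}{\mu^2}\le\xi\le\frac{2\Re\lambda}\mu,\qquad
\Re\lambda\ge\Bigl(1-\frac C\mu\Bigr)\frac{\eta^2}2 .
\]
\end{lemma}
\begin{proof}
We have $2\Re\lambda=\xi(2\mu-\xi)+\eta^2=\mu^2-\rho^2+\eta^2$. If $\xi\ge0$, then $\xi\le\mu$ gives $2\Re\lambda\ge\mu\xi+\eta^2$, and all claims follow.

Let $\xi<0$ and $\mu\ge2K$. Then $\rho>\mu$ and $\eta^2\le\rho^2$. In \eqref{e:u} we use $|\sinh\kappa x|\le\frac{|\kappa|}\rho\sinh\rho x$ and $|\sinh\kappa|\ge\sinh\rho$. This gives $|u_z|\le\frac{|\kappa|}{\rho}u_\xi$. Hence, by \eqref{e:uz},
\[
1\le\frac{|\kappa|}\rho\Bigl(\hat\nu(\xi)+(1-e^\xi)\int e^{-\mu x}\,\nu(dx)\Bigr).
\]
Here $|\kappa|/\rho\le\sqrt2$, the integral tends to $0$ as $\mu\to\infty$, and $\hat\nu(\xi)\to0$ as $\xi\to-\infty$. So $\xi\ge-C$ for large $\mu$. By convexity, $\hat\nu(\xi)\le1-2c|\xi|$ on $[-C,0]$. For large $\mu$ we obtain
\[
1\le\Bigl(1+\frac{\eta^2}{2\mu^2}\Bigr)(1-c|\xi|).
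\]
Thus $c|\xi|\le\eta^2/(2\mu^2)$. The last claim now follows from the formula for $\Re\lambda$.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Fix $K$. By Lemma \ref{l:apriori}, the eigenvalues with $\Re\lambda\le K$ have bounded $\eta$ and $\xi=O(1/\mu)$. For large $\mu$ they therefore correspond to zeros of $G_\mu$ close to finitely many imaginary zeros of $\hat\nu-1$. If $h=0$, only $z=0$ is possible, and so $\gamma_1\to\infty$.

Let $h>0$, so that $\nu$ has finite support. Near $\zeta=2\pi in/h$ the function $G_\mu$ has exactly one zero $z_n$. Since $e^{\zeta x_1}=e^\zeta$, \eqref{e:G} gives
\[
G_\mu(\zeta)=\nu(\{x_1\})\,e^{-2\mu x_1}(e^\zeta-e^{2\zeta})\bigl(1+O(e^{-c\mu})\bigr).
\]
Near $\zeta$ we also have $G_\mu'(z)=\hat\nu'(0)+O(e^{-c\mu})+O(|z-\zeta|)$. Hence
\[
z_n-\zeta=\frac{\nu(\{x_1\})}{\hat\nu'(0)}\,e^{-2\mu x_1}(e^{2\zeta}-e^\zeta)\bigl(1+O(e^{-c\mu})\bigr).
\]
The corresponding eigenvalue is
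\[
\mu\zeta-\zeta^2/2+(\mu-\zeta)(z_n-\zeta)-(z_n-\zeta)^2/2 .
\]
Its real part tends to $2\pi^2n^2/h^2$. Taking $K>2\pi^2/h^2$, we see that for large $\mu$ the gap is given by the conjugate pair $n=\pm1$. This proves (i) and \eqref{e:expansion}.

If $1/h$ is an integer, then $e^\zeta=1$ and $z_n=\zeta$ exactly. So $\gamma_1=2\pi^2/h^2$ for large $\mu$. Otherwise $d=e^{4\pi i/h}-e^{2\pi i/h}$ is not zero. The leading term in the bracket in \eqref{e:expansion} is then the non-zero affine function $\mu\Re d+(2\pi/h)\Im d$. Thus $\gamma_1$ differs from its limit for all large $\mu$.
\end{proof}

\begin{proof}[Proof of (iii)]
If $0$ were the only zero of $\hat\nu-1$, Hadamard's theorem would give $\hat\nu(z)-1=\hat\nu'(0)\,ze^{\tau z}$ for some $\tau\in\mathbb C$. This is impossible, because $\hat\nu(z)-1\to-1$ as $z\to-\infty$. So $\alpha<\infty$. By Hurwitz's theorem,
\begin{equation}\label{e:limsup}
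\limsup\gamma_1/\mu\le\alpha,\qquad\limsup\Gamma/\mu\le\alpha .
\end{equation}

Put $E_\mu(z)=\mu\Re z+\frac12(\Im z)^2$, so that $\Re\lambda=E_\mu(z)-\xi^2/2$. Let $\mu_j\to\infty$. Either let all $z_j$ be zeros of $G_{\mu_j}$ that realise $\gamma_1$, or let all $z_j$ be zeros of $H_{\mu_j}$ that realise $\Gamma$. In both cases \eqref{e:limsup} and Lemma \ref{l:apriori} give
\[
-C/\mu_j\le\Re z_j\le C,\qquad c\le|z_j|\le C\sqrt{\mu_j},\qquad E_{\mu_j}(z_j)\ge c|z_j|^2 .
\]
After passing to a subsequence, $\Re z_j\to\xi_\infty\ge0$, and $\hat\nu(z_j+\cdot)$ converges locally uniformly to an entire function $\Psi$ with $\Psi(0)=1$. This function is not constant, because $|\Psi(t)|\le\hat\nu(C+t)\to0$ as $t\to-\infty$. By Hurwitz's theorem, each of $\hat\nu-1$, $G_{\mu_j}$ and $H_{\mu_j}$ has a zero at distance $o(1)$ from $z_j$, and these zeros are different from $0$. In particular $\xi_\infty\ge\alpha$. Together with \eqref{e:limsup} this proves $\gamma_1/\mu\to\alpha$.

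Let $\zeta_j$ be such a nearby zero of the other one of the functions $G_{\mu_j}$, $H_{\mu_j}$. We claim that
\begin{equation}\label{e:ratio}
E_{\mu_j}(\zeta_j)/E_{\mu_j}(z_j)\to1 .
\end{equation}
Since $|E_{\mu_j}(\zeta_j)-E_{\mu_j}(z_j)|\le C\mu_j|\zeta_j-z_j|$, this is clear if $\xi_\infty>0$. If $\xi_\infty=0$, then
\[
\int|e^{z_j(1-x)}-1|^2\,\nu(dx)=\hat\nu(2\Re z_j)-2\Re\hat\nu(z_j)+1\to0 .
\]
Hence $\Psi=\hat\nu$, and the derivatives of $G_{\mu_j}$ and $H_{\mu_j}$ tend to $\hat\nu'(0)$, uniformly on the segment from $z_j$ to $\zeta_j$. By \eqref{e:G},
\[
G_\mu(z)-H_\mu(z)=\int e^{-2\mu x}\bigl[e^{z(1-x)}-1+(1-e^z)e^{zx}\bigr]\,\nu(dx)+O(e^{-2\mu}).
\]
The square bracket vanishes at $x=0$, and on a vertical strip it is $O(|z|x)$. Moreover $\int\mu xe^{-2\mu x}\,\nu(dx)\to0$ by dominated convergence. Therefore $|\zeta_j-z_j|=o(|z_j|/\mu_j)$, and \eqref{e:ratio} follows.

In both cases $(\Re z_j)^2$ and $(\Re\zeta_j)^2$ are $o(E_{\mu_j}(z_j))$. So the two choices of $z_j$ give $\Gamma\le(1+o(1))\gamma_1$ and $\gamma_1\le(1+o(1))\Gamma$.
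\end{proof}

\section{Proof of Theorem \ref{t:point}}

Let $\nu=\delta_p$ and $\lambda=(\mu^2+k^2)/2$. Evaluating \eqref{e:Delta} gives $2\lambda\Delta(\lambda)=-e^\mu F(k)/k$. By Lemma \ref{l:real}, the real eigenvalues other than $0$ correspond to the positive zeros of $F$, and these are larger than $\pi$. The non-real eigenvalues correspond to the zeros of $F$ off the two axes. We shall use the identity
\begin{equation}\label{e:factor}
2iF(k)=(e^{ikp}-e^{-\mu p})(e^{ikq}-e^{\mu q})-(e^{-ikp}-e^{-\mu p})(e^{-ikq}-e^{\mu q}).
\end{equation}
It shows that a real number $k$ is a zero of $F$ if and only if
\begin{equation}\label{e:psi}
\psi(k,\mu):=kp+\arg(1-e^{-\mu p-ikp})+\arg(1-e^{-\mu q+ikq})\in\pi\mathbb Z .
\end{equation}
In particular $k_1$ exists. For the non-real zeros we use the variables $w=kq=s+it$ and $m=\mu q$, and the domains
\[
O_n=\{w\mid t>0,\ |s-2\pi n|<\pi/2,\ \cosh t<e^m\cos s\},\qquad n\in\mathbb Z .
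\]

\begin{lemma}\label{l:ovals}
Every zero of $F$ with $t>0$ lies in some $O_n$, and each $O_n$ contains at most one zero. The closure of $O_1$ contains a zero.
\end{lemma}
\begin{proof}
We have $F=(M_1-M_2)\sin(kp)\sin w$, where
\[
M_1(w)=\frac{\cos kp-e^{-\mu p}}{\sin kp},\qquad M_2(w)=\frac{e^m-\cos w}{\sin w}.
\]
For real $\tau$,
\[
\Im\frac{\cos w-\tau}{\sin w}=\frac{(\tau\cos s-\cosh t)\sinh t}{|\sin w|^2}.
\]
So in the upper half-plane $\Im M_1<0$ everywhere, while $\Im M_2<0$ exactly on $\bigcup_nO_n$. This proves the first claim.

The equation $M_2(w)=\zeta$ reads $(1-i\zeta)X^2-2e^mX+(1+i\zeta)=0$ with $X=e^{iw}$. If $\Im\zeta<0$, then $|1+i\zeta|>|1-i\zeta|$, so at most one root has $|X|<1$. Thus $M_2$ is injective on $O_n$. It maps $\partial O_n$ into $\mathbb R\cup\{\infty\}$, so it is a conformal map of $O_n$ onto the lower half-plane.

The zeros of $F$ in $O_n$ are therefore the fixed points of $g_n=(M_2|_{O_n})^{-1}\circ M_1$. This is a holomorphic self-map of the upper half-plane different from the identity. By the Schwarz lemma it has at most one fixed point.

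By Carath\'eodory's theorem, $g_1$ extends to a continuous self-map of $\overline{O_1}$. Brouwer's theorem gives a point of $\overline{O_1}$ at which $M_1=M_2$ in $\mathbb C\cup\{\infty\}$. At this point $F=0$; if the common value is $\infty$, this holds because both sines vanish.
\end{proof}

The zero in $O_0$ is $w=im$, which corresponds to $\lambda=0$. The domains $O_n$ and $O_{-n}$ give conjugate eigenvalues. It remains to exclude $n\ge2$. To this end we compare the values of $2q^2\Re\lambda=s^2-t^2+m^2$.

\begin{lemma}\label{l:first}
Every zero in $O_n$ with $n\ge2$ satisfies $s^2-t^2+m^2>96$. Some zero in $\overline{O_1}$ satisfies $s^2-t^2+m^2<96$.
\end{lemma}
\begin{proof}
By \eqref{e:factor}, for $t>0$ the equation $F=0$ is equivalent to
\begin{equation}\label{e:fixed}
e^{-i(w-im)}=1-J(w),\qquad J(w)=(1-e^{-m+iw})\,e^{ikp}\,\frac{e^{ikp}-e^{-\mu p}}{1-e^{-\mu p}e^{ikp}} .
\end{equation}
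The last quotient has modulus less than $1$ in the upper half-plane and vanishes at $w=im$. By the Schwarz--Pick lemma,
\begin{equation}\label{e:pick}
|J(w)|\le(1+e^{-m-t})\,\frac{|w-im|}{|w+im|}.
\end{equation}

Consider a zero in $O_n$ with $n\ge2$, so that $s>7\pi/2$ and $t<m+\log2$. If $t>m$, then \eqref{e:fixed} gives $t-m\le|J|$. Hence $t^2-m^2\le2|w-im|\le2(s+1)$ by \eqref{e:pick}. In any case $s^2-t^2+m^2\ge s^2-2s-2>96$.

If $m\le11/2$, the zero in $\overline{O_1}$ from Lemma \ref{l:ovals} satisfies $s^2-t^2+m^2\le(5\pi/2)^2+(11/2)^2<96$.

Let $m>11/2$, and consider the disc $|w-2\pi-im|\le1$. On this disc
\[
|w-im|\le7.3,\qquad |w+im|^2=|w-im|^2+4mt\ge|w-im|^2+99 .
\]
By \eqref{e:pick}, $|J|<0.6$, and therefore $|\log(1-J)|\le1.6\,|J|<1$. So $w\mapsto2\pi+im+i\log(1-J(w))$ maps the disc into itself and has a fixed point. This point solves \eqref{e:fixed}, and it lies in $O_1$ by Lemma \ref{l:ovals}. It satisfies
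\[
m^2-t^2\le1.6\,(m+t)|J|\le1.6\,(1+e^{-10})\cdot7.3<12 .
\]
Hence $s^2-t^2+m^2<7.3^2+12<96$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
Part (i) follows from Lemmas \ref{l:ovals} and \ref{l:first}.

Let $q=1/N$. Then $k=2\pi N+i\mu$ is a zero of $F$, belonging to the eigenfunction $e^{-2\pi iNx}$. By uniqueness it is $k_c$, and this gives the formula in (ii). Further,
\[
F(\pi)<0\le(e^{\mu q}-e^{-\mu p})\sin2\pi q=F(2\pi),
\]
so $\pi<k_1\le2\pi$. Consequently $\mu^2+k_1^2<4\pi^2N^2$ for $\mu<2\pi\sqrt{N^2-1}$, and $\mu^2+k_1^2>4\pi^2N^2$ for $\mu\ge\pi\sqrt{4N^2-1}$.

For $\mu\ge2\pi\sqrt{N^2-1}$ we have $\mu p\ge\mu q\ge\sqrt3\,\pi>5$. The two arguments in \eqref{e:psi} then contribute at most $1/(e^5-1)<0.01$ to each partial derivative of $\psi$. Thus $\partial_k\psi>0.49$ and $|\partial_\mu\psi|<0.01$. It follows that $k_1$ is the unique solution of $\psi=\pi$, and that it is smooth in $\mu$ with $|k_1'|<0.03$. So $\mu^2+k_1^2$ is continuous and strictly increasing in this range. This proves the claims about $\mu_N$.
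\end{proof}

The values of $k_1$ stated after the theorem follow from the factorisations
\begin{align*}
F(k)&=2\sin\tfrac k2\,\bigl(\cos\tfrac k2-\cosh\tfrac\mu2\bigr)&&(N=2),\\
F(k)&=2\sin\tfrac k3\,\bigl(\cos\tfrac k3-\cosh\tfrac\mu3\bigr)\bigl(2\cos\tfrac k3+e^{-\mu/3}\bigr)&&(N=3).
\end{align*}

\end{document}
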